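# Square-Root Regret for Contextual Assortment and Pricing under Every Additive Random Utility Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most regret guarantees for assortment and pricing assume the multinomial logit (MNL) model, in which utility shocks are independent Gumbel variables. We show that square-root regret does not need this assumption. Let the shocks have any known joint law, let the mean utilities come from any class $\mathcal F$ of functions of an adversarial context, and let at most $K$ of $N$ items be offered. When prices are fixed or their effect on utility is known, we obtain regret $\widetilde O(N\sqrt{KT\log|\mathcal F|})$. The bound does not depend on the shock law and contains no curvature constant. It covers nested logit, probit and mixed logit, and it is optimal up to $\sqrt K$ and logarithms. For mixed logit we also allow unknown, context-dependent price sensitivities. For MNL with fixed prices we obtain the near-optimal rate $O(\sqrt{NT\log|\mathcal F|})$, improving the best previous bound by a factor $K^2$. We also give an offline guarantee, and we show that an unknown shock law can force regret of order $\sqrt{\binom NK T}$.

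## 1 Introduction

A retailer with limited display space must decide which products each customer sees and what they cost. It learns demand only from the resulting purchases. The theory of this problem is well developed for the MNL model. In particular, Zhang, Han, Shan, Blanchet and Zhou [1] recently treated assortments and prices jointly, both online and offline, with utilities that are linear in item features.

MNL belongs to a much larger family. In an *additive random utility model*, the customer adds a random shock to the mean utility of each alternative and takes the best one. Independent Gumbel shocks give MNL. They force the buyers of a withdrawn product to spread over the other alternatives in proportion to market shares, however similar or dissimilar the products are. Applied work therefore often uses correlated shocks, as in nested logit, probit and mixed logit [2]. Chen, Wang and Zhou [3] asked for contextual learning guarantees under such models.

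There are two obstacles. MNL analyses rely on closed forms for the choice probabilities and the Hessian of the likelihood, and general shocks provide neither. The usual substitute is a lower bound $\kappa$ on curvature. This constant can be exponentially small for MNL and zero for other laws. Without it, the evident approach treats each of the $\binom NK$ assortments as a separate arm.

We remove both obstacles with an argument that uses only the order of the utility errors. The result is a regret bound that is polynomial in $N$ and $K$ and holds **uniformly over all shock laws**. Table 1 compares it with earlier bounds.

| Reference | Shocks | Mean utilities | Price effect | Upper bound | Lower bound |
|---|---|---|---|---|---|
| [4] | Gumbel | linear | fixed prices | $d\sqrt T+d^2/\kappa$ | $d\sqrt T$ |
| [1] | Gumbel | linear, fixed features | unknown | $\sqrt{dT\log N}+d^2/\kappa$ | $\sqrt{dT}$ |
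| [5] | Gumbel | any class, nonpositive | fixed prices | $K^2\sqrt{NT\log\lvert\mathcal F\rvert}$ | |
| **This paper** | **any known law** | any class | known | $N\sqrt{KT\log\lvert\mathcal F\rvert}$ | $N\sqrt{T\log\lvert\mathcal F\rvert}$ |
| **This paper** | mixed logit | any class | unknown | $mN\sqrt{KT\log\lvert\mathcal F\rvert}$ | $N\sqrt{T\log\lvert\mathcal F\rvert}$ |
| **This paper** | Gumbel | any class | unknown | $\sqrt{mNT\log\lvert\mathcal F\rvert}$ | $\sqrt{NT\log\lvert\mathcal F\rvert}$ |

*Table 1. Regret with revenues in $[0,1]$ and some logarithms omitted. Here $d$ is the feature dimension. The factor $m$ is of the order of one plus the price range times the largest price sensitivity, and $m=1$ for fixed prices. Our lower bounds are for bounded $K$.*

### 1.1 Our Contributions

**A comparison inequality without curvature.** Suppose two models disagree about a customer's choice. The customer then switches toward an item whose utility error is larger, so switches cannot cancel in a cycle. Whether a given item overtakes another is also monotone in one number, the difference of their errors. Together these facts show that the error of a model at its own preferred action is exposed by the preferred actions of other models (Theorem 2).

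**Online assortment and pricing.** Our main result, Theorem 5, gives the last three upper bounds of Table 1. It allows adaptive contexts and any approximate solver for the static problem, except that the sharper MNL bound uses an exact solver. Theorem 8 shows that the factor $N$ is necessary, even for linear utilities in dimension $O(\log N)$. It also shows that knowledge of the shock law cannot be dropped.

**Offline assortment and pricing.** A pessimistic rule needs coverage only of the pairs of alternatives in the optimal assortment (Theorem 4).

These are statistical guarantees. The frequentist algorithm keeps a weight for every model and is not polynomial-time in general. A factor $\sqrt K$ separates our general upper and lower bounds. For linear MNL with very large $N$ and moderate $1/\kappa$, the bound of [1] remains better than ours.

### 1.2 Related Works

**Assortment and pricing under MNL.** Agrawal et al. [6] obtained regret $\widetilde O(\sqrt{NT})$ without contexts. Linear utilities are studied in [3, 4], joint pricing in [1, 7], and efficient experimental design in [8]. The closest work on general utility classes is by Zhang and Luo [5]. Their square-root bounds carry a factor of at least $K^2$ and assume that no item is more attractive than the outside option.

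**Learning beyond MNL.** Sauré and Zeevi [9] consider random utility models without contexts, under identifiability and separation conditions. Chen et al. [10] treat uncapacitated nested logit without contexts, and they do not need to know the nest parameters. Li et al. [11] analyze explore-then-commit for Markov chain choice. We know of no earlier square-root bound for general shocks that is polynomial in $N$ and $K$ and free of curvature and gap constants.

**Posterior sampling and demand inversion.** Our algorithm is the Feel-Good Thompson sampling of T. Zhang [12], in the likelihood form of Agarwal and Zhang [13]. It was applied to MNL in [5]. The reduction of regret to a decoupling inequality comes from these papers and from Russo and Van Roy [14]. Our contribution is the inequality itself. Its level-set step is related to the proof that demand is invertible [15], and switching probabilities are studied in [16]. Its rank step resembles the disagreement analysis of threshold functions; see [17].

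**Notations.** We write $[N]=\{1,\dots,N\}$, $S_+=S\cup\{0\}$ and $y_+=\max\{y,0\}$. The symbol $\widetilde O$ hides logarithms. Throughout, $T\ge2$ and $|\mathcal F|\ge2$, and all maps are measurable.

## 2 Preliminary

### 2.1 Assortment and Pricing under Random Utility

A context $x$ determines a set of feasible actions $a=(S,p)$. Here $S\subseteq[N]$ has at most $K$ items and $p$ lists their prices. Item $i$ earns a known revenue $r_i=r_i(x,p_i)\in[0,1]$, and the outside option earns $r_0=0$. For prices in $[0,P]$, take $r_i=p_i/P$ and multiply the bounds by $P$.

A model $f$ assigns mean utilities $f_i(x,p_i)$, with $f_0=0$. The customer draws a shock vector $\varepsilon\in\mathbb R^{S_+}$ and chooses
$$c_f=\operatorname*{argmax}_{i\in S_+}\{f_i(x,p_i)+\varepsilon_i\},$$
with ties going to the smaller index. The seller observes only this choice. The true model $f^\star$ lies in a known class $\mathcal F$.

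The law of $\varepsilon$ is known and otherwise arbitrary. It may have atoms, and it may depend on $(x,a)$. It can therefore express position effects and random price coefficients. The model is a *mixed logit* if $\varepsilon=\xi+G$, where $G$ has independent standard Gumbel coordinates and $\xi$ is independent of $G$ with any law. MNL is the case $\xi=0$.

We suppress $x$ when it is fixed. Let $q_f(\cdot\mid a)$ be the law of $c_f$, let $R_f(a)$ be the expected revenue, and put
$$\Delta(f,g;a)=\tfrac12\|q_f(\cdot\mid a)-q_g(\cdot\mid a)\|_1 .$$
Note that $|R_f(a)-R_g(a)|\le\Delta(f,g;a)$.

**Online problem.** The context $x_t$ may depend on the past. A *planner* is a fixed rule that returns an action $a_f=a_f(x)$ for each model and context. We define
$$\mathrm{Reg}(T)=\mathbb E\sum_{t=1}^T\big[R_{f^\star}(x_t,a_{f^\star}(x_t))-R_{f^\star}(x_t,a_t)\big].$$
A planner is *exact* if $a_f$ maximizes $R_f$, and this is then the usual regret. With an $\alpha$-approximate planner, it bounds the regret against $\alpha$ times the optimum.

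### 2.2 Assumptions on Prices

We use two alternative assumptions.

**Assumption 1 (Known price effect within cells).** The prices are partitioned into $m$ cells. For all $f,g\in\mathcal F$ and all $x,i$, the function $f_i(x,\cdot)-g_i(x,\cdot)$ is constant on each cell.

This holds with $m=1$ for fixed prices. It also holds with $m=1$ for continuous prices when $f_i(x,p)=\alpha_i(x)-p$, which describes a unit-demand buyer with valuations $\alpha_i(x)+\varepsilon_i$. It holds for arbitrary utilities on a ladder of $m$ prices.

**Assumption 2 (Unknown linear price effect).** Prices lie in $[0,P]$, and $f_i(x,p)=\alpha_i^f(x)-\beta_i^f(x)p$ with $|\beta_i^f(x)|\le B$. We then set $m=\max\{1,\lceil4BP\rceil\}$ and split $[0,P]$ into $m$ equal cells.

The model of [1] is MNL under Assumption 2, with $\alpha$ and $\beta$ linear in the features. Under either assumption we write $n=Nm+1$.

## 3 A Comparison Inequality without Curvature

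### 3.1 General Guarantees

Fix an action and two models $f,g$, and let both see the same shock. Put
$$\delta_i=f_i-g_i,\qquad h_{kj}=\delta_j-\delta_k,\qquad \ell_k=\mathbb P(c_g=k,\ c_f\ne k).$$
For $k\ne j$, let $E_{kj}(h)$ be the event that $c_g=k$ and that $j$ would beat $k$ if its utility under $g$ were raised by $h$. This event increases with $h$, is empty for $h\le0$, and does not depend on $f$. By definition,
$$\{c_g=k,\ c_f\ne k\}=\bigcup_{j\ne k}E_{kj}(h_{kj}).\tag{1}$$

The seller never observes a switch. The first lemma shows that switches are nevertheless visible in the purchase probabilities.

**Lemma 1.** *For every shock law, writing $\Delta=\Delta(f,g;a)$,*
$$\max_k\ell_k\le\Delta\le\sum_k\ell_k\le K\Delta,\qquad \sum_k\ell_k^2\le K\Delta^2 .$$

Now fix a context, a model $g\in\mathcal F$ and a distribution $\mu$ on $\mathcal F$. Draw $f$ and $f'$ independently from $\mu$, and let
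$$\mathsf E=\mathbb E\,\Delta(f,g;a_{f'})^2 .$$
This measures how much a random model's error is revealed by the action of another random model.

**Theorem 2.** *For any planner,*
$$\mathbb E\,\Delta(f',g;a_{f'})\le\sqrt{D(\mathsf E+1/T)}\tag{2}$$
*in each of the following cases.*

1. *Any shock law under Assumption 1, with $D=Kn^2\log(1+T)$.*
2. *Mixed logit under Assumption 2, with $D=3000\,Kn^2\log(1+T)$.*
3. *Mixed logit with $f_i(x,p)=\langle\vartheta^f,z_i(x,p)\rangle$, $\vartheta^f\in\mathbb R^d$ and $|f_i|\le U$ for some $U\ge1/4$, with $D=4K^2e^{8U}d$.*

None of these constants depends on the shock law. In each case, (2) implies
$$\mathbb E\big[R_{f'}(a_{f'})-R_g(a_{f'})\big]\le\sqrt{D(\mathsf E+1/T)}.\tag{3}$$

### 3.2 Implications for the MNL Model

For Gumbel shocks it suffices to compare each item with the outside option. This saves a factor of order $NK$.

**Theorem 3.** *Consider MNL under Assumption 2. Suppose that removing an item from a feasible action leaves it feasible, and that the planner is exact. Then (3) holds with $D=128Nm$.*

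## 4 Offline Assortment and Pricing Optimization

Fix a context and a finite class $\mathcal F$ satisfying Assumption 1. The seller has a log of actions $a_s$ and the resulting choices. Let $\mathcal L(f)$ be the likelihood of the log and let $\gamma=\log(|\mathcal F|/\rho)$. As in [1], we act pessimistically:
$$\mathcal C=\Big\{f:\log\mathcal L(f)\ge\max_{f'}\log\mathcal L(f')-\gamma\Big\},\qquad \hat a\in\operatorname*{argmax}_a\min_{f\in\mathcal C}R_f(a).$$
We assume that the maxima over actions exist.

Let $a^\star=(S^\star,p^\star)$ be optimal. Let $\Phi_{kj}(a,h)$ be the probability of $E_{kj}(h)$ at action $a$ with $g=f^\star$. For distinct $k,j\in S^\star_+$, define the effective count
$$n_{kj}=\sum_s\ \inf_h\Big(\frac{\Phi_{kj}(a_s,h)}{\Phi_{kj}(a^\star,h)}\Big)^2 .$$
The sum runs over logged actions that offer $k$ and $j$ in the same price cells as $a^\star$. The infimum is over $h$ with a positive denominator, and $n_{kj}=\infty$ if there is no such $h$.

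**Theorem 4.** *For every shock law, with probability at least $1-2\rho$,*
$$R_{f^\star}(a^\star)-R_{f^\star}(\hat a)\le\sum_{k\ne j\in S_+^\star}\sqrt{3\gamma/n_{kj}} .$$

Suppose that the shocks are coordinates of one random vector that does not depend on the action. Then each logged subset of $S^\star$, offered at the prices $p^\star$, adds at least one to the count of every pair it contains. Offers of one or two items therefore suffice, and the optimal assortment need never appear in the log.

## 5 Online Assortment and Pricing Optimization

### 5.1 The Algorithm

Let $\mathcal F$ be finite, and let $D$ be the applicable constant from Section 3.

**Algorithm 1 (Feel-Good Thompson sampling).** Set $\eta=\min\{1/2,\sqrt{(1+\log|\mathcal F|)/(2DT)}\}$. In round $t$:

1. Observe $x_t$ and draw $f_t$ from
$$\mu_t(f)\propto\prod_{s<t}\sqrt{q_f(i_s\mid x_s,a_s)}\ \exp\big(\eta R_f(x_s,a_f(x_s))\big).$$
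2. Offer $a_t=a_{f_t}(x_t)$ and observe the choice $i_t$.

### 5.2 Regret Guarantee

**Theorem 5.** *If (3) holds with $D\ge1$ for all contexts, $g$ and $\mu$, then Algorithm 1 satisfies*
$$\mathrm{Reg}(T)\le3\sqrt{DT(1+\log|\mathcal F|)} .$$
*In particular, for every shock law under Assumption 1, and for every mixed logit under Assumption 2,*
$$\mathrm{Reg}(T)=O\Big(mN\sqrt{KT\log T\,\log|\mathcal F|}\Big).$$
*In the MNL setting of Theorem 3,*
$$\mathrm{Reg}(T)=O\Big(\sqrt{mNT\log|\mathcal F|}\Big).$$

For fixed prices the MNL bound is optimal up to $\sqrt{\log N}$. Indeed, the case $K=1$ contains the realizable $N$-armed contextual bandit, whose regret is $\Omega(\sqrt{NT\log|\mathcal F|/\log N})$ [18].

**Implications for linear utilities.** Call a finite set $\mathcal F_0\subseteq\mathcal F$ a *net* if each $f$ has some $f_0\in\mathcal F_0$ with $\Delta(f,f_0;a)\le T^{-2}$ at all contexts and actions. For infinite classes we run Algorithm 1 on a net.

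**Corollary 6.** *Let $f_i=\langle\vartheta,z_i(x,p)\rangle$, where $\vartheta\in\mathbb R^d$, $\|\vartheta\|\le W$ and $\|z_i\|\le Z$. Suppose that each difference $\varepsilon_j-\varepsilon_k$ has density at most $\Lambda$, and that the planner is exact. Then the regret is*

1. *$\widetilde O(mN\sqrt{KdT})$ for any such law under Assumption 1, and for mixed logit under Assumption 2;*
2. *$\widetilde O(Ke^{4U}d\sqrt T)$ for mixed logit with utilities bounded by $U\ge1/4$;*
3. *$\widetilde O(\sqrt{mNdT})$ in the MNL setting of Theorem 3.*

*Beyond their role in $m$ and $U$, the quantities $W$, $Z$ and $\Lambda$ enter only logarithmically.*

The second bound does not involve $N$. In the model of [1], optimal prices are at most $P=(3+W+\log K)/L_0$, where $L_0$ is the least price sensitivity. The third bound then gives $\widetilde O(P\sqrt{(1+WP)NdT})$ for adaptive contexts, with no $\kappa$ in any term.

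**Several candidate laws.** The seller may know only a list that contains the shock law.

**Proposition 7.** *Suppose that the shock law is one of $J$ known laws, and that (2) holds with $D\ge1$ for each. Then (2) holds with constant $9JD$ for the class of pairs of a utility model and a law. Hence $\mathrm{Reg}(T)=O(\sqrt{JDT\log(J|\mathcal F|)})$.*

### 5.3 Lower Bounds

**Theorem 8.** *Both statements below hold with fixed prices and with shocks that do not depend on the context or action.*

1. *Let $N\ge4$ be even, $M\ge1$ and $T\ge MN^6$. Let all assortments of size at most two be feasible. There are a shock law and a class of $(N^2/4)^M$ linear models, in dimension $d=O(M\log N)$, on which every algorithm has worst-case regret at least $N\sqrt{MT}/100$.*
2. *Let $4\le J\le\binom NK$ and $T\ge3J^3$. There is a problem with known mean utilities and $J$ candidate shock laws on which every algorithm has worst-case regret at least $\sqrt{JT}/30$.*

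The first bound is $\Omega(N\sqrt{T\log|\mathcal F|/\log N})$, and it is also $\Omega(N\sqrt{dT/\log N})$. The proof shows that it persists for bounded densities and for mixed logit. For bounded $K$ and large $T$, the minimax regret over all known shock laws is therefore $\widetilde\Theta(N\sqrt{T\log|\mathcal F|})$, against $\widetilde\Theta(\sqrt{NT\log|\mathcal F|})$ for MNL. The second bound shows that the factor $\sqrt J$ in Proposition 7 is needed.

### 5.4 A Computational Alternative: Thompson Sampling

Ordinary Thompson sampling draws $f_t$ from the posterior and offers $a_{f_t}(x_t)$. It calls the planner once per round.

**Theorem 9.** *Suppose that (3) always holds, that $\mathcal F$ has a net $\mathcal F_0$, and that $T>K$. Let contexts depend only on past observations. For any prior, the Bayesian regret of Thompson sampling is at most $\sqrt{DT(2\log|\mathcal F_0|+5)}$.*

With linear utilities and a log-concave shock density, the likelihood is log-concave by Prékopa's theorem [19]. A log-concave prior then gives a log-concave posterior. This covers MNL, probit and logit with Gaussian random coefficients.

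## Appendix A. Proof of Results in Section 3

### A.1 Proof of Lemma 1

The two choices are coupled through the shock, so $\Delta\le\mathbb P(c_f\ne c_g)=\sum_k\ell_k$.

A switch from $c_g=i$ to $c_f=j\ne i$ requires $\delta_j>\delta_i$. Fix $k$ and let $A=\{i\in S_+:\delta_i>\delta_k\}$. No customer leaves $A$, and every customer who leaves $k$ enters $A$. Hence
$$\ell_k\le q_f(A\mid a)-q_g(A\mid a)\le\Delta .$$
Finally, $\ell_k=0$ when $\delta_k$ is largest, so at most $K$ of the $\ell_k$ are nonzero. ∎

### A.2 Two Averaging Lemmas

Below, $f$ and $f'$ are independent with law $\mu$, and $\mathcal I$ is a finite index set.

**Lemma A.1.** *Let $s_e(f)\in\mathbb R$ and $w_e(f)\ge0$ for $e\in\mathcal I$, with $\sum_ew_e(f)\le1$. Then*
$$\Big(\mathbb E\sum_ew_e(f')\Big)^2\le|\mathcal I|\log(1+T)\Big(\mathbb E\sum_ew_e(f')^2\,\mathbf 1\{s_e(f)\ge s_e(f')\}+\frac1T\Big).$$

*Proof.* Let $G_e=\mathbb P(s_e(f)\ge s_e(f')\mid f')$. Since $s_e(f)$ and $s_e(f')$ have the same law, $\mathbb P(G_e\le y)\le y$ for $y\in[0,1]$. Thus
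$$\mathbb E\,\frac1{G_e+1/T}\le\int_0^1\frac{dy}{y+1/T}=\log(1+T).$$
Apply Cauchy–Schwarz with weights $G_e+1/T$, and use $\sum_ew_e^2\le1$. ∎

The next lemma is standard [12, 14].

**Lemma A.2.** *For bounded $\phi_e(f),\theta_e(f)\in\mathbb R^d$,*
$$\Big(\mathbb E\sum_e|\langle\phi_e(f'),\theta_e(f')\rangle|\Big)^2\le d\,|\mathcal I|\ \mathbb E\sum_e\langle\phi_e(f'),\theta_e(f)\rangle^2 .$$

*Proof.* Let $\Sigma_e=\mathbb E\,\theta_e\theta_e^\top$. Almost surely $\theta_e$ lies in the range of $\Sigma_e$, so $|\langle\phi_e,\theta_e\rangle|\le\|\phi_e\|_{\Sigma_e}\|\theta_e\|_{\Sigma_e^\dagger}$. We have $\mathbb E\|\theta_e\|^2_{\Sigma_e^\dagger}\le d$ and $\mathbb E\|\phi_e\|^2_{\Sigma_e}=\mathbb E\langle\phi_e(f'),\theta_e(f)\rangle^2$. Cauchy–Schwarz completes the proof. ∎

### A.3 Proof of Theorem 2

A *label* is either the outside option or a pair of an item and a price cell. There are $n$ labels. An action *carries* the outside label and the label of each offered item at its price. Let $\mathcal I$ be the set of ordered pairs of labels of distinct alternatives, so $|\mathcal I|\le n^2$. At a given action, we identify $(k,j)$ with the corresponding pair of carried labels.

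All quantities below are evaluated at $a'=a_{f'}$. Primed quantities compare $f'$ with $g$, and unprimed ones compare $f$ with $g$. In particular, $\mathsf E=\mathbb E\Delta^2$, and we must bound $\mathbb E\Delta'$.

**Case 1.** By Assumption 1, $h_{kj}$ depends only on $f$ and on the pair $e$ of labels. Call it $s_e(f)$. If $a'$ carries $e=(k,j)$, set
$$w_e(f')=\mathbb P(c_g=k,\ c_{f'}=j),$$
and otherwise set $w_e(f')=0$. By Lemma 1, $\Delta'\le\sum_ew_e(f')\le1$.

The event $\{c_g=k,\ c_{f'}=j\}$ is contained in $E_{kj}(h'_{kj})$. If $h_{kj}\ge h'_{kj}$, monotonicity and (1) show that it is also contained in $\{c_g=k,\ c_f\ne k\}$. These events are disjoint for different $j$, so
$$\ell_k\ge\sum_jw_{kj}(f')\,\mathbf 1\{h_{kj}\ge h'_{kj}\}.$$
Squaring, summing over $k$ and using Lemma 1 gives
$$\sum_ew_e(f')^2\,\mathbf 1\{s_e(f)\ge s_e(f')\}\le\sum_k\ell_k^2\le K\Delta^2 .$$
Lemma A.1 now yields (2).

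**Switching probabilities for mixed logit.** Let $\pi_i$ be the logit probability of $i$ under $g$, conditional on $\xi$. Put
$$\omega_{kj}=\mathbb E_\xi[\pi_k\pi_j],\qquad\tau_{kj}=(e^{h_{kj}}-1)_+,\qquad Y_k=\sum_j\pi_j\tau_{kj}.$$
The customer chooses $k$ under both models exactly when $k$ wins after the utility of each $j$ under $g$ is raised by $(h_{kj})_+$. Given $\xi$, this has probability $\pi_k/(1+Y_k)$. Therefore
$$\ell_k=\mathbb E_\xi\Big[\pi_k\frac{Y_k}{1+Y_k}\Big],\tag{4}$$
which is increasing in every $\tau_{kj}$. Replacing $\tau_{kj}$ by the smaller number $\min\{(h_{kj})_+,1\}$ makes $Y_k\le1$. Hence
$$\ell_k\ge\tfrac12\sum_j\omega_{kj}\min\{(h_{kj})_+,1\}.\tag{5}$$

For $f'$ we now define $w_{kj}=\mathbb E_\xi[\pi_k\pi_j\tau'_{kj}/(1+Y'_k)]$, with $w_e=0$ for pairs not carried by $a'$. Then
$$\Delta'\le\sum_k\ell_k'=\sum_ew_e\le1,\qquad w_{kj}\le\omega_{kj}\tau'_{kj}.\tag{6}$$
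Next replace $\tau_{kj}$ in (4) by $\frac14\tau'_{kj}\mathbf 1\{\tau_{kj}\ge\tau'_{kj}/4\}$. This number is at most both $\tau_{kj}$ and $\tau'_{kj}$, so the new $Y_k$ is at most $Y'_k$. We obtain
$$\ell_k\ge\tfrac14\sum_jw_{kj}\,\mathbf 1\{\tau_{kj}\ge\tau'_{kj}/4\}.\tag{7}$$

**Case 2.** Under Assumption 2, each $\delta_i$ varies by at most $1/2$ on a cell. For a pair $e=(k,j)$ of labels, $h_{kj}$ is thus an affine function of the two prices that varies by at most $1$ on their cells. Let $s_e(f)$ be its infimum there.

Call $e$ *large* for $f$ if $s_e(f)\ge1$, and *small* if $-1\le s_e(f)<1$. If $e$ is neither for $f'$, then $h'_{kj}<0$ and $w_e=0$.

*Large pairs.* Suppose $s_e(f)\ge s_e(f')=s\ge1$. Then $h_{kj}\ge s$ and $h'_{kj}\le s+1$, so
$$\frac{\tau_{kj}}{\tau'_{kj}}\ge\frac{\exp(s)-1}{\exp(s+1)-1}\ge\frac14 .$$
By (7) and Lemma 1,
$$\sum_{e\text{ large for }f'}w_e^2\,\mathbf 1\{s_e(f)\ge s_e(f')\}\le16K\Delta^2 .$$
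Lemma A.1 bounds the expected sum of $w_e$ over large pairs by $4n\sqrt{K\log(1+T)(\mathsf E+1/T)}$.

*Small pairs.* Let $\phi_e(f')=\omega_{kj}\cdot(1,p'_k,p'_j)$ if $a'$ carries $e$, and zero otherwise. Here $p'_0=0$. Let $\theta_e(f)\in\mathbb R^3$ be the coefficient vector of the affine function $h_{kj}$ if $e$ is small for $f$, and zero otherwise.

On a small pair we have $|h_{kj}|\le2$, and so $\tau_{kj}\le4|h_{kj}|$. By (6), $w_e\le4|\langle\phi_e(f'),\theta_e(f')\rangle|$ whenever $e$ is small for $f'$. Using the symmetry of $\omega$, then (5) and Lemma 1,
$$\sum_e\langle\phi_e(f'),\theta_e(f)\rangle^2\le4\sum_{k,j}\omega_{kj}^2\min\{|h_{kj}|,1\}^2=8\sum_{k,j}\omega_{kj}^2\min\{(h_{kj})_+,1\}^2\le32K\Delta^2 .$$
Lemma A.2 bounds the expected sum of $w_e$ over small pairs by $4\sqrt{96n^2K\mathsf E}\le40n\sqrt{K\mathsf E}$.

Adding the two bounds proves (2), since $(4+40/\sqrt{\log2})^2<3000$.

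**Case 3.** Let $\theta(f)=\vartheta^f-\vartheta^g$ and $z_0=0$. Put
$$\phi(f')=\sum_{k,j}\omega_{kj}\,\mathbf 1\{h'_{kj}>0\}\,(z_j-z_k).$$
Since $|h'_{kj}|\le4U$, inequality (6) gives $\Delta'\le\frac{e^{4U}}{4U}\langle\phi(f'),\theta(f')\rangle$. Each unordered pair occurs at most once in $\phi(f')$. Hence (5), the bound $4U\ge1$ and Lemma 1 give
$$|\langle\phi(f'),\theta(f)\rangle|\le\sum_{k,j}\omega_{kj}(h_{kj})_+\le8U\sum_k\ell_k\le8UK\Delta .$$
Lemma A.2 with a single index yields $\mathbb E\Delta'\le2Ke^{4U}\sqrt{d\,\mathsf E}$. ∎

### A.4 Proof of Theorem 3

Write $v_j^f(p)=\exp(f_j(p))$ and $a_f=(S,p)$. For $j\in S$, put
$$y_j^f=v_j^f(p_j)\,\big(r_j-R_f(a_f)\big).$$
Removing an item with $r_j<R_f(a_f)$ would increase revenue. Thus $0\le y_j^f\le v_j^f(p_j)$. The MNL revenue formula gives $\sum_jy_j^f=R_f(a_f)\le1$, and also
$$R_f(a_f)-R_g(a_f)=\sum_{j\in S}y_j^f\,q_g(0\mid a_f)\big(1-e^{-\delta_j(p_j)}\big).\tag{8}$$

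For an item $j$ and a cell $I$, define an affine function $\psi^f_{jI}$ on $I$ as follows:

- if $\sup_I|\delta_j|\le2$, let $\psi^f_{jI}=\delta_j$;
- if $\sup_I\delta_j>2$, let $\psi^f_{jI}=1$;
- otherwise, let $\psi^f_{jI}=0$.

Since $\delta_j$ varies by at most $1/2$ on $I$, it exceeds $1$ throughout the second case and is negative throughout the third. In all cases,
$$1-e^{-\delta_j}\le|\psi^f_{jI}|\le3\,|1-e^{-\delta_j}|\quad\text{on }I.\tag{9}$$

If $a_f$ carries $(j,I)$, let $\theta_{jI}(f)\in\mathbb R^2$ be the coefficient vector of $y_j^f\psi_{jI}^f$, and let $\phi_{jI}(f)=q_g(0\mid a_f)(1,p_j)$. Otherwise set both to zero. By (8) and (9),
$$R_f(a_f)-R_g(a_f)\le\sum_{j,I}|\langle\phi_{jI}(f),\theta_{jI}(f)\rangle| .$$

Now work at $a'=a_{f'}$, and let $b_i=q_g(i\mid a')-q_f(i\mid a')$. For each offered $j$, the logit formula gives
$$q_g(0\mid a')\big(1-e^{-\delta_j(p'_j)}\big)=b_0-\frac{b_j}{v_j^f(p_j')} .$$
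If $p_j$ and $p'_j$ share a cell, then $y_j^f\le e^{1/4}v_j^f(p'_j)$. Together with (9) and $\sum_jy_j^f\le1$, this shows
$$\sum_{j,I}|\langle\phi_{jI}(f'),\theta_{jI}(f)\rangle|\le3\Big(|b_0|+e^{1/4}\sum_{j\ne0}|b_j|\Big)\le8\,\Delta(f,g;a').$$
The sum of the squares is therefore at most $64\,\Delta(f,g;a')^2$. Lemma A.2, with $d=2$ and $Nm$ indices, completes the proof. ∎

## Appendix B. Proof of Results in Section 4

Let $H^2(f,g;a)=1-\sum_i\sqrt{q_f(i\mid a)\,q_g(i\mid a)}$. We use the standard inequality $\Delta^2\le2H^2$.

**Proof of Theorem 4.** For each $f$, both
$$\frac{\mathcal L(f)}{\mathcal L(f^\star)}\qquad\text{and}\qquad\sqrt{\frac{\mathcal L(f)}{\mathcal L(f^\star)}}\ \exp\Big(\sum_sH^2(f,f^\star;a_s)\Big)$$
have expectation at most one. By Markov's inequality and a union bound, with probability at least $1-2\rho$ they are all at most $e^\gamma$. On this event $f^\star\in\mathcal C$. Moreover, every $f\in\mathcal C$ satisfies $\sum_sH^2\le3\gamma/2$, and hence $\sum_s\Delta(f,f^\star;a_s)^2\le3\gamma$.

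Fix $f\in\mathcal C$ and a pair $(k,j)$. By Assumption 1, $h_{kj}$ has the same value at $a^\star$ and at every action counted in $n_{kj}$. At each such action, (1) and Lemma 1 give $\Phi_{kj}(a_s,h_{kj})\le\Delta(f,f^\star;a_s)$. Consequently,
$$\Phi_{kj}(a^\star,h_{kj})\le\sqrt{3\gamma/n_{kj}} .$$
Using (1) and Lemma 1 again, $\Delta(f,f^\star;a^\star)\le\sum_{k\ne j}\Phi_{kj}(a^\star,h_{kj})$. Finally, pessimism gives
$$R_{f^\star}(\hat a)\ge\min_{f\in\mathcal C}R_f(a^\star)\ge R_{f^\star}(a^\star)-\max_{f\in\mathcal C}\Delta(f,f^\star;a^\star).\qquad∎$$

## Appendix C. Proof of Results in Section 5

### C.1 Proof of Theorem 5

We follow [12, 13]. If the minimum defining $\eta$ is $1/2$, the claimed bound exceeds $T$, so assume otherwise. Let
$$\Gamma_t(f)=R_f(x_t,a_f(x_t))-R_{f^\star}(x_t,a_{f^\star}(x_t))\in[-1,1],$$
$$Z_t=\frac1{|\mathcal F|}\sum_f\prod_{s\le t}e^{\eta\Gamma_s(f)}\sqrt{\frac{q_f(i_s\mid x_s,a_s)}{q_{f^\star}(i_s\mid x_s,a_s)}} .$$
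Then $Z_0=1$, and the term $f^\star$ shows that $Z_T\ge1/|\mathcal F|$.

Condition on the past and on $x_t$. Let $\bar\Gamma_t$ be the mean of $\Gamma_t$ under $\mu_t$. Let $\mathsf E_t$ be the quantity $\mathsf E$ for $\mu=\mu_t$ and $g=f^\star$. For $|y|\le1/2$ we have $1/2\le e^y\le1+y+y^2$. With $f,f'$ independent from $\mu_t$, it follows that
$$\mathbb E\log\frac{Z_t}{Z_{t-1}}\le\mathbb E\Big[e^{\eta\Gamma_t(f)}\big(1-H^2(f,f^\star;a_{f'})\big)\Big]-1\le\eta\bar\Gamma_t+\eta^2-\frac{\mathsf E_t}4 .$$
Summing over $t$ gives
$$\mathbb E\sum_t\Big(-\bar\Gamma_t+\frac{\mathsf E_t}{4\eta}\Big)\le\frac{\log|\mathcal F|}\eta+\eta T .$$
By (3), the conditional regret in round $t$ is at most
$$-\bar\Gamma_t+\sqrt{D(\mathsf E_t+1/T)}\le-\bar\Gamma_t+\frac{\mathsf E_t+1/T}{4\eta}+\eta D .$$
Hence $\mathrm{Reg}(T)\le(1+\log|\mathcal F|)/\eta+2\eta DT$. Substituting $\eta$ proves the first claim. The others follow from Theorems 2 and 3. ∎

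### C.2 Proof of Corollary 6

Let $f_0$ be the net element close to $f^\star$. The runs under $f^\star$ and $f_0$ can be coupled to agree with probability at least $1-1/T$. With an exact planner, the regret of any action differs by at most $2T^{-2}$ between the two models. Their total regrets therefore differ by at most $3$.

By (1) and the density bound,
$$\Delta(f,g;a)\le2(K+1)^2\Lambda Z\,\|\vartheta^f-\vartheta^g\| .$$
The usual volume bound gives a net with $\log|\mathcal F_0|=O(d\log(2+KT\Lambda WZ))$. For mixed logit, each difference of shocks has an independent logistic component, so $\Lambda\le1/4$. Now apply Theorem 5 to $\mathcal F_0$. ∎

### C.3 Proof of Proposition 7

Let $\lambda_j$ be the mass that $\mu$ gives to law $j$, and let $\mu_j$ be the corresponding conditional distribution. Draw $f,f',f''$ independently from $\mu_j$, and put $\mathsf E_j=\mathbb E\Delta(f,g;a_{f'})^2$.

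The triangle inequality gives $\mathbb E\Delta(f,f'';a_{f'})^2\le4\mathsf E_j$. Applying (2) with $f''$ as the reference model,
$$\mathbb E\Delta(f',g;a_{f'})\le\mathbb E\Delta(f',f'';a_{f'})+\sqrt{\mathsf E_j}\le3\sqrt{D(\mathsf E_j+1/T)} .$$
Average with weights $\lambda_j$. Cauchy–Schwarz and $\sum_j\lambda_j^2\mathsf E_j\le\mathsf E$ give the constant $9JD$. The proof of Theorem 5 applies unchanged to the enlarged class. ∎

### C.4 Proof of Theorem 8

We use the standard testing argument of [20].

**Lemma C.1.** *Consider a baseline, $J\ge4$ instances and distinct actions $a^1,\dots,a^J$. Let $\epsilon=\frac16\sqrt{J/T}$. Suppose that instance $s$ differs from the baseline only at $a^s$. There it moves mass $\epsilon$ between two outcomes that each keep probability at least $1/4$. Suppose also that in instance $s$, the action $a^s$ beats every other action by at least $\epsilon/2$. Then the average regret over the instances is at least $\sqrt{JT}/30$.*

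*Proof.* Let $T_s$ count the plays of $a^s$, and let $\mathbb E_0$ refer to the baseline. Each such play contributes at most $8\epsilon^2$ to the relative entropy of the baseline from instance $s$. Pinsker's inequality gives
$$\mathbb E_sT_s\le\mathbb E_0T_s+2T\epsilon\sqrt{\mathbb E_0T_s} .$$
The average over $s$ is at most $T/4+T/3$. The average regret is thus at least $\frac5{12}T\cdot\frac\epsilon2\ge\sqrt{JT}/30$. ∎

Note that $T\ge3J^3$ implies $J\epsilon\le1/10$.

**Part 1.** First take $M=1$. Split the items into equal groups $A$ and $A'$, with revenues $1$ and $1/2$. Let $J=N^2/4$ and $\sigma=(1-J\epsilon)/2\ge0.45$. The shock has $\varepsilon_0=0$ and is drawn from the following types.

- With probability $\sigma$, $\varepsilon_i=10i$ on $A$ and $\varepsilon_i=-10$ on $A'$.
- With probability $\sigma$, the same holds with the groups exchanged.
- For each $(j,k)\in A\times A'$, with probability $\epsilon$, we have $\varepsilon_j=10$ and $\varepsilon_k=11.5$, and all other items have shock $-10$.

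Choose unit vectors $z_1,\dots,z_N$ in dimension $O(\log N)$ whose pairwise inner products are at most $1/20$ in absolute value. Random sign vectors have this property with positive probability. The baseline has $\vartheta=0$, and instance $(j,k)$ has $\vartheta=z_j-z_k$.

In that instance all mean utilities lie in $[-1.05,1.05]$. We have $f_j-f_k\ge1.9$, while every other difference from $A$ to $A'$ is at most $1.15$. The only change from the baseline therefore occurs when $\{j,k\}$ is offered. Customers of type $(j,k)$ then switch from $k$ to $j$, which raises revenue by $\epsilon/2$.

In the baseline, all assortments with one item from each group earn the same revenue, which is at least $3\sigma/2$. Every other assortment earns at most $\sigma+J\epsilon\le3\sigma/2$. Both affected outcomes keep probability at least $\sigma$. Lemma C.1 therefore applies.

For general $M$, use $M$ contexts whose features occupy disjoint blocks of coordinates. Show each context for $\lfloor T/M\rfloor\ge N^6$ rounds, tune $\epsilon$ to this horizon, and draw the $M$ hidden pairs independently. The other contexts reveal nothing about a given pair. The regret is thus at least
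$$\frac M{30}\sqrt{J\lfloor T/M\rfloor}\ge\frac{N\sqrt{MT}}{100}.$$

Every choice above is decided by a margin of at least $0.35$. Adding independent uniform noise on $[-0.1,0.1]$ changes no choice and gives bounded densities. Alternatively, multiply all utilities and shocks by $10\log T$ and add Gumbel noise. Each choice then changes with probability at most $T^{-2}$. By the coupling in C.2, the bound holds for mixed logit up to an additive $3$.

**Part 2.** Let the feasible assortments be any $J$ sets of size $K$. All revenues are one and all mean utilities are zero, so a shock law is simply a distribution over rankings. The baseline has the following types.

- A quarter of the customers never buy.
- A quarter accept every item.
- For each feasible $S$, a fraction $1/(2J)$ accept exactly the items outside $S$.

Accepted items are ranked by index. Every feasible assortment earns $3/4-1/(2J)$.

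In law $S$, mass $\epsilon$ of the type associated with $S$ also accepts the items of $S$, ranking them after all other items. Any other feasible assortment contains an item outside $S$, so its choice probabilities are unchanged. At $S$, mass $\epsilon$ moves from no purchase to the first item of $S$. Both outcomes keep probability at least $1/4$, and Lemma C.1 applies. ∎

### C.5 Proof of Theorem 9

Condition on the past and on $x_t$. The true model $f^\star$ and the sample $f'$ are independent draws from the posterior. The conditional regret therefore equals $\mathbb E[R_{f'}(a_{f'})-R_{f^\star}(a_{f'})]$.

Let $\bar q$ be the posterior mean of the choice probabilities, and let $I_t$ be the expected relative entropy of $q_{f^\star}(\cdot\mid a_t)$ from $\bar q(\cdot\mid a_t)$. For a third independent draw $f$, the triangle and Pinsker inequalities give $\mathbb E\Delta(f,f^\star;a_{f'})^2\le2I_t$. By (3) and Jensen's inequality, the conditional regret is at most $\sqrt{D(2I_t+1/T)}$.

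It remains to bound $\mathbb E\sum_tI_t$. The posterior mean minimizes expected relative entropy, so we may replace it by any sequential predictor. Use the Bayes mixture, with a uniform prior on $\mathcal F_0$, of
$$\tilde q_{f_0}=\Big(1-\frac1T\Big)q_{f_0}+\frac1{T|S_+|}.$$
Since $|S_+|\le T$, the net element close to $f^\star$ satisfies $\tilde q_{f_0}\ge(1-1/T)\,q_{f^\star}$. Hence
$$\mathbb E\sum_tI_t\le\log|\mathcal F_0|-T\log(1-1/T)\le\log|\mathcal F_0|+2 .$$
Cauchy–Schwarz over the rounds gives the stated bound. ∎
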